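\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}

\title{The diagonal of a threefold with $K$-motive of unit type}
\author{Claude}
\date{Autonomous unpublished manuscript}

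\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Gorchinskiy: in dimension at most three, a smooth projective variety with integral $K$-motive of unit type has integral Chow motive of Lefschetz type (for threefolds, in characteristic different from two). We lift the decomposition of the diagonal from $K$-theory to Chow groups and show that the error term is an idempotent whose square is zero.
\end{abstract}

\section{Introduction}

A smooth projective variety $X$ has a Chow motive, defined by means of algebraic cycles, and a $K$-motive, defined by means of vector bundles, see~\cite{Ma}. Gorchinskiy and Orlov showed in~\cite[Prop.\,4.2]{GO} that the $K$-motive is a sum of unit objects as soon as the Chow motive is a sum of powers of the Lefschetz motive.

The converse holds with rational coefficients and fails with integral ones. Bernardara and Tabuada found a counterexample among quadrics over non-closed fields, see~\cite{BT}, and Lin, Zhang, and Zhang have recently found counterexamples among complex fourfolds, see~\cite[Cor.\,1.8]{LZZ}. On the other hand, Gorchinskiy proved in~\cite[Theor.\,2.1]{Gor} that the converse holds integrally up to dimension three, with characteristic two excluded for threefolds. Surfaces with a full exceptional collection had been treated earlier by Vial in~\cite[Theor.\,2.7]{Vial}.

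\medskip

The purpose of this paper is to give a simpler proof of Gorchinskiy's theorem, see Theorem~\ref{thm:main}. The original proof determines the Chow groups of $X$ over every extension of the ground field. To exclude torsion zero-cycles, it computes \'etale cohomology of $X$, which is done with the help of \'etale $K$-theory.

We work instead with a single cycle on $X\times X$. The hypothesis writes the class $[\cO_\Delta]$ of the diagonal as a sum of exterior products. Lifting this formula to Chow groups leaves an idempotent error term $\rho$ that vanishes in the graded Grothendieck group, see Proposition~\ref{prop:lift}. For curves and surfaces, this already forces $\rho=0$. For threefolds, we show that every codimension three class with this vanishing property is a sum of pull-backs from the two factors, once $X$ has acquired a rational point, see Proposition~\ref{prop:square}. Hence $\rho=\rho\circ\rho=0$. This step needs the geometric cohomology of $X$ only in degrees zero and one.

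In this way we dispense with topological and \'etale $K$-theory, the Atiyah--Hirzebruch spectral sequence, the computation of $H^3_{\et}(X,\Z/2)$, unramified cohomology, and products in spectral sequences. Nor do we need to compare the categories of rational motives, or to detect the vanishing of a motive by its Chow groups over all fields.

\medskip

No result of~\cite{Gor} is assumed, but two ideas are taken from there. One is to obtain a zero-cycle of degree one by multiplying classes of codimensions one and two, see~\cite[Lem.\,4.3]{Gor}. The other is to control torsion in codimension three by the Brown--Gersten spectral sequence and the Merkurjev--Suslin theorem, see~\cite[\S\,5]{Gor}. The study of the projector itself as a cycle on $X\times X$, and of its \'etale cohomology in low degrees, appears in Vishik's work~\cite{Vis} on torsion motives. His dimension bounds, obtained with operations in algebraic cobordism and motivic cohomology, exclude non-zero summands with trivial $K$-motive from threefolds over algebraically closed fields of characteristic zero. We do not use these bounds. Finally, the proof of Proposition~\ref{prop:square} by restriction to the two axes follows the pattern of the theorem of the cube, cf.~\cite[\S\,6]{Mum}.

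\section{Statement of the main result}

Fix a field $k$. For a smooth projective variety $V$ over $k$, we write $M(V)$ and $KM(V)$ for its Chow motive and its $K$-motive, both contravariant and with integral coefficients, see~\cite{Ma}. Let $\uno$ be the motive of the point and $\Le$ be the Lefschetz motive. A Chow motive is of {\it Lefschetz type} if it is a finite sum of tensor powers $\Le^m$, and a $K$-motive is of {\it unit type} if it is isomorphic to $\uno^{\oplus n}$ for some $n$.

Let $p_1,p_2\colon V\times V\to V$ be the projections and put $a\times b:=p_1^*a\cdot p_2^*b$, both for cycles and for classes in $K_0$. By $\chi\colon K_0(V)\to\Z$ we denote the Euler characteristic, and by $\deg\colon CH^*(V)\to\Z$ the degree of the zero-dimensional component. If $V$ is irreducible of dimension $d$, then
$$
\Hom\big(\uno,KM(V)\big)=K_0(V)=\Hom\big(KM(V),\uno\big)\,,
$$
$$
\Hom\big(\Le^m,M(V)\big)=CH^m(V)\,,\qquad \Hom\big(M(V),\Le^m\big)=CH^{d-m}(V)\,.
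$$
For $x\colon\uno\to KM(V)$ and $y\colon KM(V)\to\uno$, one has $y\circ x=\chi(xy)$ and $x\circ y=y\times x$. The same rules hold for Chow motives, with $\deg$ in place of~$\chi$. The identity morphisms of $KM(V)$ and $M(V)$ are $[\cO_\Delta]$ and $[\Delta]$, where $\Delta\subset V\times V$ is the diagonal.

\begin{theo}[Gorchinskiy]\label{thm:main}
Let $X$ be a smooth projective variety over $k$ of dimension $d\leqslant 3$. If $d=3$, assume that $\operatorname{char}k\ne 2$. If $KM(X)$ is of unit type, then $M(X)$ is of Lefschetz type.
\end{theo}

The proof is completed at the end of Section~\ref{sec:vanishing}.

\section{Lifting the decomposition of the diagonal}\label{sec:lift}

In this section, we construct the error term $\rho$. The field $k$ is arbitrary.

\medskip

Let $V$ be an equidimensional smooth projective variety and let $F^\bullet K_0(V)$ be the filtration by codimension of support. We use the following standard facts from Riemann--Roch theory, see~\cite[Exp.\,0]{SGA6} and~\cite[Ex.\,15.1.5, Cor.\,15.2.1, Ex.\,15.2.16, Ex.\,15.3.6]{Ful}.
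\begin{itemize}
\item[(R1)]
The filtration is multiplicative, and $[Z]\mapsto[\cO_Z]$ defines surjections
$$
\varphi_i\;:\;CH^i(V)\longrightarrow\gr^i_FK_0(V)
$$
compatible with products and flat pull-backs. For zero-cycles, the composition of this map with $\chi$ is the degree.
\item[(R2)]
The maps $\varphi_0$, $\varphi_1$, $\varphi_2$ are isomorphisms, and $\Ker(\varphi_3)$ is killed by $2$.
\item[(R3)]
The Chern character is a ring isomorphism $K_0(V)_\Q\simeq CH^*(V)_\Q$ that takes $F^iK_0(V)_\Q$ onto $CH^{\geqslant i}(V)_\Q$. One has $\chi(a)=\deg(\ch(a)\Td_V)$, and the Todd class $\Td_V$ is invertible.
\end{itemize}

Until the end of the section, $X$ is an irreducible smooth projective variety of dimension $d\leqslant 3$ with $K$-motive of unit type. Put $A:=K_0(X)$ and $F^i:=F^iK_0(X)$. Dual bases and orthogonal complements in $A$ refer to the symmetric pairing $(a,b)\mapsto\chi(ab)$.

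The first lemma is known, cf.~\cite[Lem.\,4.7]{Gor} and~\cite[Lem.\,2.2]{GKMS}.

\begin{lemma}\label{lem:basic}
\hspace{0cm}
\begin{itemize}
\item[(i)]
The group $A$ is free of finite rank, the pairing is unimodular, and any dual bases $(x_j)$, $(y_j)$ of $A$ satisfy
\begin{equation}\label{eq:diag}
[\cO_\Delta]=\sum_j y_j\times x_j\quad\mbox{in}\quad K_0(X\times X)\,.
\end{equation}
\item[(ii)]
The group $\Pic(X_L)$ is torsion-free for every field $L\supset k$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ An isomorphism $\uno^{\oplus n}\to KM(X)$ and its inverse are given by classes $x_j,y_j\in A$ that satisfy $\chi(x_iy_j)=\delta_{ij}$ and~\eqref{eq:diag}. Applying $\Hom(\uno,-)$, we see that $(x_j)$ is a basis of $A$. Hence the pairing is unimodular and $(y_j)$ is the dual basis. The tensor $\sum y_j\otimes x_j$ is the same for all pairs of dual bases, since it corresponds to the identity under $A\otimes A\simeq A^\vee\otimes A=\End(A)$.

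$(ii)$ Extending scalars, we get $KM(X_L)\simeq\uno^{\oplus n}$, so $K_0(X_L)$ is torsion-free. A torsion line bundle $\cL$ on $X_L$ has $\ch(\cL)=1$. Thus $[\cL]=1$ in $K_0(X_L)$ by~(R3), and taking determinants shows that $\cL$ is trivial.
\end{proof}

\begin{lemma}\label{lem:filtr}
For $0\leqslant i\leqslant d+1$, the group $A/F^i$ is torsion-free and $(F^i)^\perp=F^{d+1-i}$. If $d=3$, then $X$ carries a zero-cycle of degree one.
\end{lemma}
\begin{proof}
By~(R3) and Lemma~\ref{lem:basic}$(i)$, the intersection pairing on $CH^*(X)_\Q$ is non-degenerate. Since it respects the grading, the orthogonal complement of $CH^{\geqslant i}(X)_\Q$ is $CH^{\geqslant d+1-i}(X)_\Q$. Multiplication by $\Td_X$ maps each of these ideals onto itself, so~(R3) gives
\begin{equation}\label{eq:perp}
(F^i)^\perp=A\cap F^{d+1-i}_\Q\,.
\end{equation}
Hence the asserted equalities will follow once all groups $A/F^i$ are known to be torsion-free. This is clear for $i=0$ and $i=d+1$. It holds for $i=1,2$, because $A/F^1\simeq\Z$ and $F^1/F^2\simeq\Pic(X)$ are torsion-free by~(R2) and Lemma~\ref{lem:basic}$(ii)$.

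There remains the case $i=d=3$. The group $F^1/F^2$ is a direct summand of the free group $A/F^2$, and it is non-zero because $X$ is projective. So there is a linear form $A\to\Z$ that vanishes on $F^2$ and takes the value $1$ at some $a\in F^1$. By unimodularity, this form is the pairing with an element $b\in(F^2)^\perp=F^2$. Then $ab\in F^3$ and $\chi(ab)=1$. By~\eqref{eq:perp}, the group $A\cap F^3_\Q=(F^1)^\perp$ is free of rank one, so $ab$ generates it. Thus $A\cap F^3_\Q=F^3$, as required. Any preimage of $ab$ under $\varphi_3$ is a zero-cycle of degree one.
\end{proof}

\begin{prop}\label{prop:lift}
There is an idempotent correspondence $\rho\in CH^d(X\times X)$ such that $\varphi_d(\rho)=0$ and the summand of $M(X)$ cut out by $[\Delta]-\rho$ is of Lefschetz type.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:filtr}, there are a basis $(x_j)$ of $A$ and integers $0\leqslant m_j\leqslant d$ such that each $F^m$ is spanned by the $x_j$ with $m_j\geqslant m$. The element $y_j$ of the dual basis is orthogonal to $F^{m_j+1}$, so it lies in $F^{d-m_j}$ by the same lemma. Using~(R1), choose cycles
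$$
\xi_j\in CH^{m_j}(X)\,,\qquad \eta_j\in CH^{d-m_j}(X)
$$
that lift the classes of $x_j$ in $\gr_F^{m_j}A$ and of $y_j$ in $\gr_F^{d-m_j}A$. They define morphisms
$$
\bigoplus_j\Le^{m_j}\stackrel{\xi}\longrightarrow M(X)\stackrel{\eta}\longrightarrow\bigoplus_j\Le^{m_j}\,.
$$
If $m_i=m_j$, then $\eta_j\circ\xi_i=\deg(\xi_i\eta_j)=\chi(x_iy_j)=\delta_{ij}$ by~(R1). Otherwise $\Hom(\Le^{m_i},\Le^{m_j})=0$. Therefore $\eta\circ\xi$ is the identity, and $\xi\circ\eta$ is an idempotent with image of Lefschetz type. Put
$$
\rho:=[\Delta]-\xi\circ\eta=[\Delta]-\sum_j\eta_j\times\xi_j\,.
$$
By~(R1), $\varphi_d(\rho)$ is the class of $[\cO_\Delta]-\sum y_j\times x_j$, which is zero by~\eqref{eq:diag}.
\end{proof}

\section{Vanishing of the error term}\label{sec:vanishing}

For an equidimensional smooth projective variety $V$, put
$$
T(V):=\Ker\big(\varphi_3\colon CH^3(V)\to\gr^3_FK_0(V)\big)\,.
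$$
In this section, we show that under mild assumptions $T(V\times V)$ comes from the two factors, and we deduce the theorem. The plan is to prove the corresponding property of $H^3_{\et}$ by the K\"unneth formula and to carry it along the diagram
$$
T(V)\twoheadleftarrow H^1(V,\cK_2)/2\hookrightarrow H^3_{\et}(V,\Z/2)\,.
$$
Here $\cK_j$ is the Zariski sheaf of Quillen's groups $K_j$, so that $H^1(V,\cK_2)$ is contravariant for all morphisms of varieties.

\medskip

Both maps in the diagram are classical. We recall their constructions in order to exhibit the functoriality that we need.

\begin{lemma}\label{lem:BG}
For irreducible smooth projective varieties $V$, there are surjections $\sigma\colon H^1(V,\cK_2)/2\to T(V)$ that commute with flat pull-backs.
\end{lemma}
\begin{proof}
By~\cite[\S\,7.5]{Qu}, there is a spectral sequence, contravariant for flat morphisms,
$$
E_2^{ij}=H^i(V,\cK_{-j})\Rightarrow K_{-i-j}(V)\,.
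$$
Its terms vanish unless $0\leqslant i\leqslant -j$, and the surjection $E_2^{3,-3}\to E_\infty^{3,-3}$ is $\varphi_3$. The only differentials that can reach the position $(3,-3)$ are $d_2$ from $H^1(V,\cK_2)$ and $d_3$ from $H^0(V,\cK_1)=H^0(V,\cO_V^*)$. The second one is zero, because every invertible function lifts to $K_1(V)$. Hence $T(V)$ is the image of $d_2$. Since $2\,T(V)=0$ by~(R2), $d_2$ induces the required map.
\end{proof}

The next statement is due to Merkurjev and Suslin, see~\cite[\S\,18]{MS}.

\begin{lemma}\label{lem:MS}
Let $\operatorname{char}k\ne2$. For irreducible smooth varieties $V$, there are injections $\nu\colon H^1(V,\cK_2)/2\to H^3_{\et}(V,\Z/2)$ that commute with all pull-backs.
\end{lemma}
\begin{proof}
Let $\cH^j$ be the Zariski sheafification of $H^j_{\et}(-,\Z/2)$. These sheaves have Gersten resolutions, so $H^i(V,\cH^j)=0$ for $i>j$, see~\cite{BO},~\cite{CHK}. Thus the Leray spectral sequence $H^i(V,\cH^j)\Rightarrow H^{i+j}_{\et}(V,\Z/2)$ embeds $H^1(V,\cH^2)$ into $H^3_{\et}(V,\Z/2)$. Define $\nu$ as the composition
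$$
H^1(V,\cK_2)/2\longrightarrow H^1(V,\cH^2)\hookrightarrow H^3_{\et}(V,\Z/2)\,,
$$
where the first map is induced by the norm residue map $\cK_2\to\cH^2$. Both maps commute with all pull-backs.

To see that the first map is injective, compute it by Gersten resolutions. A class in $H^1(V,\cK_2)$ is represented by an element $f\in\bigoplus_Dk(D)^*$ with $\operatorname{div}(f)=0$, where $D$ runs over the prime divisors of $V$. If this class vanishes in $H^1(V,\cH^2)$, then $f$ modulo squares is the family of residues of an element of $H^2(k(V),\Z/2)$. The map $K_2(k(V))\to H^2(k(V),\Z/2)$ is surjective by Merkurjev's theorem, see~\cite{Mer},~\cite{MS}. So, in additive notation, $f=\partial a+2g$ for some $a\in K_2(k(V))$ and $g\in\bigoplus_Dk(D)^*$, where $\partial$ is the tame symbol. Then $2\operatorname{div}(g)=0$ in the free group of codimension two cycles. Hence $\operatorname{div}(g)=0$ and $[f]=2[g]$ in $H^1(V,\cK_2)$.
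\end{proof}

\medskip

We come to the main step. By $k^{sep}$ denote a separable closure of $k$.

\begin{prop}\label{prop:square}
Let $\operatorname{char}k\ne2$ and let $V$ be a geometrically connected smooth projective variety with a point $v\in V(k)$. If $H^1_{\et}(V_{k^{sep}},\Z/2)=0$, then
$$
T(V\times V)=p_1^*\,T(V)+p_2^*\,T(V)\,.
$$
\end{prop}
\begin{proof}
Let $i_1,i_2\colon V\to V\times V$ be the embeddings with images $V\times v$ and $v\times V$. We claim that
\begin{equation}\label{eq:axes}
\Ker(i_1^*)\cap\Ker(i_2^*)=0\quad\mbox{in}\quad H^3_{\et}(V\times V,\Z/2)\,.
\end{equation}
Let $s\colon V\to\Spec(k)$ be the structure morphism. Its section $v$ gives a splitting $Rs_*\Z/2\simeq\Z/2\oplus C$ in the derived category of \'etale sheaves of $\Z/2$-vector spaces on $\Spec(k)$, with $v^*$ being the projection onto $\Z/2$. By the assumptions on $V$, the cohomology of $C$ lies in degrees $\geqslant2$. The K\"unneth formula, see~\cite[Theor.\,VI.8.5]{Milne}, says that the cup product is an isomorphism
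$$
(\Z/2\oplus C)\otimes(\Z/2\oplus C)\stackrel{\sim}\longrightarrow R(s\times s)_*\Z/2\,.
$$
It identifies $i_1^*$ with ${\rm id}\otimes v^*$ and $i_2^*$ with $v^*\otimes{\rm id}$. Hence the intersection in~\eqref{eq:axes} is $H^3_{\et}(\Spec(k),C\otimes C)$. This group is zero, since the cohomology of $C\otimes C$ lies in degrees $\geqslant 4$. This proves the claim.

Now take $u\in H^1(V\times V,\cK_2)/2$ and put
$$
u':=u-p_1^*i_1^*u-p_2^*i_2^*u\,.
$$
The morphisms $p_1i_1$ and $p_2i_2$ are the identity, while $p_1i_2$ and $p_2i_1$ factor through $\Spec(k)$, which has no higher Zariski cohomology. Thus $i_1^*u'=i_2^*u'=0$. By~\eqref{eq:axes} and Lemma~\ref{lem:MS}, we get $\nu(u')=0$, and so $u'=0$. Since the projections are flat, Lemma~\ref{lem:BG} yields
$$
\sigma(u)=p_1^*\,\sigma(i_1^*u)+p_2^*\,\sigma(i_2^*u)\,.
$$
As $\sigma$ is surjective, $T(V\times V)$ is contained in $p_1^*T(V)+p_2^*T(V)$. The opposite inclusion holds by~(R1).
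\end{proof}

\medskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A summand of $\uno^{\oplus n}$ is given by an idempotent integer matrix, whose image is free, so it is again of unit type. Treating the components of $X$ separately, we may therefore take $X$ irreducible. It suffices to show that the idempotent $\rho$ of Proposition~\ref{prop:lift} is zero. For $d\leqslant2$, this follows from~(R2) applied to $X\times X$.

Let $d=3$. By Lemma~\ref{lem:filtr}, the degrees of the closed points of $X$ have no common factor. They are all divisible by the degree of the field $H^0(X,\cO_X)$ over $k$, so this field is $k$ and $X$ is geometrically connected. Also, some closed point has a residue field $L$ of odd degree over $k$. By the Kummer sequence and Lemma~\ref{lem:basic}$(ii)$,
$$
H^1_{\et}(X_{L^{sep}},\Z/2)\simeq\Pic(X_{L^{sep}})[2]=0\,.
$$
Thus Proposition~\ref{prop:square} applies to the variety $X_L$ over $L$. The idempotent $\rho_L$ lies in $T(X_L\times_LX_L)$ by~(R1), whence
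$$
\rho_L=\alpha\times1+1\times\beta\,,\qquad\alpha,\beta\in T(X_L)\,.
$$
The zero-cycles $\alpha$ and $\beta$ are torsion, so they have degree zero. It follows that $\deg$ vanishes on the product of any two elements of $\{1,\alpha,\beta\}$, equal or not. The composition rule $(a'\times b')\circ(a\times b)=\deg(ba')\,a\times b'$ now gives
$$
\rho_L=\rho_L\circ\rho_L=0\,.
$$
Pushing forward to $X\times X$, we find that $\rho$ is killed by the odd number $[L:k]$. It is also killed by $2$ according to~(R2). Therefore $\rho=0$.
\end{proof}

\end{document}
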